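\documentclass[12pt]{report}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\Ocr}{\mathcal O_{\mathrm{cris}}}
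\newcommand{\BD}{\mathbb D}
\newcommand{\BG}{\mathbb G}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BF}{\mathbb F}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\FP}{\mathfrak P}
\newcommand{\FX}{\mathfrak X}
\newcommand{\ep}{{\textstyle\bigwedge\nolimits}}

\begin{document}

\begin{center}
{\Large\textsc{Exterior Powers of Barsotti-Tate Groups\\[4pt] of Arbitrary Dimension}}\\[20pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} Let $\CO$ be the ring of integers of a finite extension $K$ of $\BQ_p$, where $p$ is any prime. Exterior powers of $\pi$-divisible $\CO$-modules have been constructed in dimension at most one. We treat all dimensions and prove three results. First, over a field the exterior powers always exist and commute with arbitrary base change. Second, over a base which is locally Noetherian, or arbitrary if $\CO$ is unramified, we give a necessary and sufficient condition for them to exist and commute with base change. Third, if the base is connected and has a point of characteristic different from $p$, this condition says that an explicit sheaf made from the Hodge filtration is locally free of a prescribed rank. For $\CO=\BZ_p$ this forces dimension at most one, apart from trivial cases. In general it allows every dimension up to $[K:\BQ_p]$.

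\tableofcontents

\addtocounter{chapter}{-1}
\chapter{Introduction}

We begin by saying what is to be constructed. Let $K/\BQ_p$ be a finite extension of degree $g$, with ring of integers $\CO$ and uniformizer $\pi$. A \emph{$\pi$-divisible module} over a scheme $S$ is a $p$-divisible group with an action of $\CO$. We put no condition on the action on the Lie algebra. An \emph{$r^{\rm th}$ exterior power} of such a module $G$ is an alternating $\CO$-multilinear morphism $\lambda:G^r\to\Lambda$ to a $\pi$-divisible module, through which every other one factors uniquely. If $\lambda$ keeps this property after every base change $S'\to S$, we say that $\ep^rG=\Lambda$ \emph{exists universally}.

Hedayatzadeh \cite{H1,H2} proved that $\ep^rG$ exists universally when $p$ is odd and $G$ has dimension at most one. The base is arbitrary for $\CO=\BZ_p$. For general $\CO$ it is locally Noetherian and the action on the Lie algebra is scalar. Hopkins and Lurie \cite[\S3]{HL} constructed alternating powers of one-dimensional truncated $p$-divisible groups over any ring, for all $p$. In higher dimension the exterior power of the Dieudonn\'e module may have slopes greater than $1$, and these constructions stop. This leaves the following question.

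\begin{Ques}
Let $G$ be a $\pi$-divisible module of arbitrary dimension. When does $\ep^rG$ exist universally?
\end{Ques}

Let $h$ be the height of $G$ and let $r\ge2$. For $s\in S$, let $h_r(s)$ be the number of $r$-element subsets of the $h$ slopes of $G_s$ whose sum is at most $1$. Let $A_n$ be the affine $S$-scheme of antisymmetric $\CO$-balanced pairings $G[p^n]^r\to\BG_m$, and let $A=\varprojlim A_n$. Our answer holds for every $p$. Over a field, $\ep^rG$ always exists universally, and its height is $h_r$ (Theorem \ref{field}). Now assume that $S$ is locally Noetherian, or that $\CO$ is unramified and $S$ is arbitrary. The Main Theorem \ref{main} says the following.
\begin{itemize}
\item $\ep^rG$ exists universally if and only if $A\to A_1$ factors through a finite locally free closed subscheme of rank $p^{gh_r(s)}$ at every $s$. Over a locally Noetherian base it is equivalent to ask that $h_r$ be locally constant and $A$ flat.
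\item Call $G$ \emph{$r$-admissible} if, on each $S\otimes\BZ/p^n$, the cokernel of $\ep^r_\CO\omega_{G^\vee}\to\ep^r_\CO\BD(G)$ is locally free of rank $\binom{h-1}{r-1}\dim G$. Then $\ep^rG$ exists universally and has height $\binom hr$.
\item If $S$ is connected and has a point of characteristic different from $p$, then $r$-admissibility is also necessary.
\end{itemize}

Write $\CO=\BZ_p[z]/(E)$. Then $G$ is $r$-admissible as soon as the characteristic polynomial of $z$ on $\Lie G$ divides $E$. Over a locally Noetherian base without $p$-torsion, and for $r\le h$, this divisibility is the exact condition for universal existence (Corollary \ref{det}). It holds in dimension at most one, so we recover the two main theorems of \cite{H1} and extend them to $p=2$. It also holds for modules of every dimension up to $g$. With no hypothesis on $G$, the exterior power exists universally on the strata of a finite stratification of any Noetherian base (Corollary \ref{strat}).

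Some remarks on the scope are in order. For ramified $\CO$ we have not been able to remove the Noetherian hypothesis of \cite{H1}. We do not treat local fields of characteristic $p$, nor the universal property of the truncations $\Lambda[p^n]$. When $p$ is nilpotent on $S$, the criterion is not a condition on the fibers, and Example \ref{counter} shows that no such condition can exist.

Here is an outline of the proof. By Cartier duality, the question is whether $A$ is the Tate module of a $p$-divisible group. In higher dimension the $A_n$ need not be finite or flat. Over a field, however, the stable images in the tower $(A_n)$ are finite. We deform them over Artin rings by a multilinear version of Grothendieck--Messing theory, and then algebraize. It remains to prove that an alternating morphism which is an exterior power on every fiber is one after every base change, including non-Noetherian ones. For this we show that the union of the schemes of all multilinear pairings is formally smooth, and we compare formal Lie groups.

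Several ideas are borrowed. The schemes $A_n$ come from \cite{H1} and \cite{HL}. Stable images over a perfect field are the device of Chai and Oort for internal Hom $p$-divisible groups; see \cite[\S4.1]{CS}, and \cite{Kim} for a version with tensors. Multilinear Dieudonn\'e theory over a perfect field is due to Goerss \cite{Go} and to Pink (see \cite{H1}). We rederive what we need from \cite{SW}, in a form compatible with crystals. We use Drinfeld's lifting argument \cite{Ka} repeatedly, and the reduction to Noetherian rings adapts an argument of Lau given in \cite[\S8.3]{H1}. The obstruction coming from Hodge--Tate weights is standard.

Chapter 1 translates the problem into a property of $A$. Chapter 2 attaches morphisms of crystals to multilinear morphisms. Chapters 3 and 4 treat fields and Artin rings. Chapter 5 proves the fiberwise criterion, Chapter 6 the Main Theorem, and Chapter 7 contains examples.

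\bigskip\noindent\textbf{\Large Conventions.}\medskip

Group schemes are commutative. We fix $r\ge2$. Homomorphisms of $\pi$-divisible modules are $\CO$-linear. A $\pi$-divisible module has height $h$ if its underlying $p$-divisible group has height $gh$, and we take $h$ constant. We often use the following consequence of Nakayama's lemma: a morphism $U\to Y$ of affine schemes over a ring $C$, with $U$ flat, is an isomorphism if it is one modulo a nilpotent ideal of $C$.

\bigskip\noindent\textbf{\Large Notations.}

\begin{itemize}
\item $e$ is the ramification index of $K$, and $\mu=\mu_{p^\infty}$.
\item $G^\vee$ is the dual of $G$, and $TG=\varprojlim G[p^n]$ is its Tate module, a flat affine group scheme. The functor $T$ is fully faithful.
\item For a module over $\CO\otimes_{\BZ_p}C$, the symbol $\ep^r_\CO$ is the exterior power over that ring.
\item $\Fil G=\omega_{G^\vee}$ is the Hodge filtration of the covariant Dieudonn\'e crystal $\BD(G)$. The quotient is $\Lie G$, whose rank is $d=\dim G$.
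\item Over a perfect field $k$ of characteristic $p$ we write $W=W(k)$ and $D(G)=\BD(G)_W$. We have $\Lie G=D(G)/VD(G)$. Slopes are those of $V$, so $\mu$ has slope $1$.
\end{itemize}

\chapter{The Scheme of Alternating Morphisms}

\begin{dfn}
A \emph{multilinear morphism} $f:G_1\times\dots\times G_r\to H$ of $p$-divisible groups is a morphism of schemes $\prod TG_i\to TH$ which is additive in each variable. Equivalently, it is a system of multi-additive morphisms $f_n:\prod G_i[p^n]\to H[p^n]$ compatible with the projections. For $\pi$-divisible modules, $\Alt_S(G^r,H)$ is the group of those which are $\CO$-multilinear and alternating.
\end{dfn}

Since $TH$ has no torsion, alternating and antisymmetric mean the same here, also for $p=2$.

\begin{cons}
Let $P_n$ be the scheme of multi-additive morphisms $G[p^n]^r\to\BG_m$. It is closed in a Weil restriction of $\BG_m$, so it is affine and of finite presentation over $S$. Let $A_n\subset P_n$ be the closed subgroup of pairings which are antisymmetric and \emph{balanced}, meaning that an element of $\CO$ has the same effect in every variable. Then $\CO$ acts on $A_n$.

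Pullback along the projection identifies $P_n$ with $P_{n+1}[p^n]$, and $A_n$ with $A_{n+1}[p^n]$. We write these groups additively and put
\[P_\infty=\bigcup_nP_n,\qquad A_\infty=\bigcup_nA_n,\qquad A=\varprojlim(A_n,p).\]
The affine group scheme $A$ has no $p$-torsion, and the kernel of $A\to A_n$ is $p^nA$. Its points are the balanced alternating morphisms $G^r\to\mu$. All these objects commute with base change.
\end{cons}

\begin{lem}\label{dual}
We have $\Alt_S(G^r,H)=\Hom_\CO(TH^\vee,A)$. A morphism $\lambda\in\Alt_S(G^r,\Lambda)$ is universally an exterior power if and only if $T\Lambda^\vee\to A$ is an isomorphism. Thus $\ep^rG$ exists universally if and only if $A$ is the Tate module of a $p$-divisible group.
\end{lem}

\begin{proof}
By Cartier duality, $TH$ is the sheaf of homomorphisms $TH^\vee\to T\mu$. An element of $\Alt_S(G^r,H)$ is therefore a multilinear morphism $G^r\times H^\vee\to\mu$, balanced in all variables and antisymmetric in the first $r$. This gives the formula, and the ``if'' part of the second assertion. For the converse take $H=(K/\CO)^\vee$ over each $S$-scheme, so that $TH^\vee=\CO$. Finally, if $A=TX$, then $\CO$ acts on $X$ and we take $\Lambda=X^\vee$.
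\end{proof}

\begin{rem}\label{etale}
If $p$ is invertible on $S$, then $TG$ is a local system and $A=\underline{\Hom}(\ep^r_\CO TG,T\mu)$. So $\ep^rG$ exists universally, with Tate module $\ep^r_\CO TG$. In this case a morphism $\lambda$ is universally an exterior power as soon as its fibers are exterior powers.
\end{rem}

\begin{lem}\label{drinfeld}
Let $C$ be a ring over $S$ and $I$ an ideal with $I^2=pI=0$.
\begin{itemize}
\item[a)] The kernel of $P_\infty(C)\to P_\infty(C/I)$ is killed by $p$.
\item[b)] An element $y=(y_n)$ of $A(C/I)$ lifts to $A(C)$ if $y_1$ lifts to $A_1(C)$.
\end{itemize}
\end{lem}

\begin{proof}
A function congruent to $1$ modulo $I$ has trivial $p^{\rm th}$ power, which gives a). For b), lift $y_n$ to any invertible function on $G[p^n]^r_C$ and let $z_n$ be the $p^{\rm th}$ power of the lift. It does not depend on the choice. Hence every multiplicative identity satisfied by the $y_n$ holds for the $z_n$, and $z=(z_n)$ is an element of $A(C)$ lifting $py$. Computing $z_1$ with a lift in $A_1(C)$ shows that it is trivial. So $z=pz'$, and $z'$ lifts $y$ because $A$ has no $p$-torsion.
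\end{proof}

\chapter{Multilinear Theory of Dieudonn\'e Crystals}

In this chapter $p$ is locally nilpotent on $S$.

\section{Recollections}

We use the big fppf crystalline site of \cite{BBM} over $\BZ/p^n$, for $n$ large. We take the zero ideal as divided power ideal of the base, so that every square-zero thickening with trivial divided powers is allowed. Everything in this section also holds on the subsite of thickenings compatible with the divided powers of $p$, which we use over perfect fields.

By \cite[\S3.3]{BBM}, $\BD^*(G)=\underline{\Ext}^1(G,\Ocr)$ is a locally free crystal, and $\Ocr\to\BG_a$ induces the surjection $\BD^*(G)_S\to\Lie G^\vee$ of the Hodge sequence. The crystal $\BD(G)$ is the dual of $\BD^*(G)$. Since $G$ is $p$-divisible and $p^n$ kills the coefficients, the connecting homomorphisms give
\[\BD^*(G)=\underline{\Hom}(G[p^n],\Ocr),\qquad \Lie G^\vee=\underline{\Hom}(G[p^n],\BG_a),\]
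compatibly with the projections $G[p^{n+1}]\to G[p^n]$. Evaluation is thus a functorial homomorphism $\iota:G[p^n]\to\BD(G)$. For $x:\BQ_p/\BZ_p\to G$ we have $\iota(x)=\BD(x)(1)$. Applying the two formulas to one variable at a time, we obtain:
\begin{itemize}
\item[(D1)] For a finite locally free crystal $\mathcal E$, composition with $\iota$ identifies linear maps $\bigotimes\BD(G_i)\to\mathcal E$ with multi-additive maps $\prod G_i[p^n]\to\mathcal E$.
\item[(D2)] On trivial thickenings $\iota$ takes values in $\Fil G$. For a vector bundle $\mathcal V$ on $S$, it identifies linear maps $\bigotimes\Fil G_i\to\mathcal V$ with multi-additive morphisms $\prod G_i[p^n]\to\mathcal V$.
\end{itemize}

\section{Multilinear morphisms}

\begin{cons}
Let $f:G_1\times\dots\times G_r\to H$ be multilinear. By (D1), for all large $n$, there is a unique morphism of crystals $\BD(f):\bigotimes\BD(G_i)\to\BD(H)$ with
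\[\BD(f)(\iota x_1\otimes\dots\otimes\iota x_r)=\iota f(x_1,\dots,x_r).\]
By uniqueness it is compatible with base change, composition and permutation of the variables. By (D2) it maps $\bigotimes\Fil G_i$ to $\Fil H$.

Let $U=TG_1\times\dots\times TG_{r-1}$, with tautological point $(x_1,\dots,x_{r-1})$. We can view $f$ as a homomorphism $f_U:G_{r,U}\to H_U$, and uniqueness gives
\begin{equation}\label{partial}
\BD(f_U)=\BD(f)(\iota x_1\otimes\dots\otimes\iota x_{r-1}\otimes-).
\end{equation}
\end{cons}

\begin{prop}\label{GM}
Let $S_0\subset S$ be defined by a square-zero ideal, with trivial divided powers, and let $G_i$ and $H$ be defined over $S$.
\begin{itemize}
\item[a)] A multilinear morphism over $S$ which vanishes over $S_0$ is zero.
\item[b)] A multilinear morphism $f$ over $S_0$ lifts to $S$ if $\BD(f)_S$ maps $\bigotimes\Fil G_i$ to $\Fil H$.
\end{itemize}
\end{prop}

\begin{proof}
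Part a) is the rigidity of homomorphisms \cite[1.1.3]{Ka} over $U$. For b), the tautological points over $U_0=U\times_SS_0$ extend to $U$. So the values of the $\iota x_i$ on the thickening $U_0\subset U$ lie in the Hodge filtrations. By \eqref{partial}, $\BD(f_{U_0})_U$ respects the Hodge filtrations, and $f_{U_0}$ lifts to $U$ by the theorem of Grothendieck and Messing \cite[V.1.6]{Me}. The lift is additive in $x_i$, by rigidity over $U\times TG_i$.
\end{proof}

By a), a lift of an alternating $\CO$-multilinear morphism is again one.

\begin{prop}\label{perfect}
Over a perfect field $k$ of characteristic $p$, the map $f\mapsto\BD(f)_W$ is a bijection from multilinear morphisms $\prod G_i\to H$ to $W$-linear maps $u:\bigotimes D(G_i)\to D(H)$ with $u\circ(V\otimes\dots\otimes V)=V\circ u$.
\end{prop}

\begin{proof}
The linearization of $V$ is induced by the relative Frobenius, which commutes with $f$. So $\BD(f)_W$ has the stated property.

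The Tate module of an \'etale group is the spectrum of a perfect ring. For a connected group, multiplication by $p$ and Frobenius define isomorphic towers over the group, so its Tate module is $\Spec k[t_1^{1/p^\infty},\dots,t_d^{1/p^\infty}]/(t_1,\dots,t_d)$. Thus $U$ is the spectrum of the quotient of a perfect ring by a regular sequence, and so is $U\times TG_i$. Over such a ring $A_{\rm cris}$ has no $p$-torsion, and the Dieudonn\'e functor is fully faithful \cite[Theorem A]{SW}. Injectivity follows from \eqref{partial}.

Let $u$ be given. The $\iota x_i$ are fixed by $V$, so $u(\iota x_1\otimes\dots\otimes\iota x_{r-1}\otimes-)$ commutes with $V$. It then commutes with $F$, as there is no $p$-torsion. Hence it comes from a homomorphism $G_{r,U}\to H_U$, which is additive in $x_i$ by faithfulness over $U\times TG_i$. This is a multilinear morphism $f$, and $\BD(f)_W=u$ by (D1).
\end{proof}

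Take $G_1$ arbitrary, $G_2=H$ and target $\mu$. Since $\Hom_W(D(H),D(\mu))$ is a Dieudonn\'e module, Yoneda's lemma shows that the Weil pairing induces a perfect pairing of $D(H)$ with $D(H^\vee)$.

\section{Alternating morphisms}

The next lemma needs an argument only for $p=2$, because the values of a crystal can have $2$-torsion.

\begin{lem}\label{alt}
Let $C$ be a local Artin ring with perfect residue field of characteristic $p$. Let $I$ be a square-zero ideal and $f\in\Alt_{C/I}(G^r,H)$. Then $\BD(f)_C$ factors through $\ep^r_\CO\BD(G)_C$.
\end{lem}

\begin{proof}
The map $\BD(f)_C$ is $\CO$-multilinear and antisymmetric, so we may assume $p=2$. By Nakayama's lemma the Weil pairing is perfect on $\BD(H)_C\otimes\BD(H^\vee)_C$. It is therefore enough to consider the morphism $f':G^r\times H^\vee\to\mu$ attached to $f$, and to show that $\BD(f')_C$ is alternating in the first two variables. Let $\theta$ be their transposition, and let $2^n=0$ in $C$.

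The homomorphism $\ell:\mu_{2^n}\to\Ocr$, $\zeta\mapsto\log(\tilde\zeta^{2^n})$, where $\tilde\zeta$ is any lift to the thickening, generates $\BD^*(\mu)$. Indeed, it is nonzero over the residue field, as one sees on the first infinitesimal neighborhood of $\mu_{2^n}$ in $\BG_m$. So we may regard $\BD(f')_C$ as a tensor $\tau\in\BD^*(G)_C^{\otimes r}\otimes\BD^*(H^\vee)_C$.

Lift $G$ to a $p$-divisible group over $C$ \cite[4.4]{Il}, embed its $2^{n+1}$-torsion in an affine space, and let $\Spec\CD$ be the divided power envelope. The torsion subgroup is a flat local complete intersection. So $\CD$ is flat over $C$, and its formation commutes with base change and products \cite[2.3.3]{BBM}. By flatness its divided powers are compatible with those of $I$. Evaluation at the tautological point is a linear map $\BD^*(G)_C\to\CD$. It is injective over the residue field, since every point of $G[2^{n+1}]$ on the crystalline site is locally a pullback of the tautological one. As $\CD$ is free over $C$, the map has a retraction. Define $\CD'$ in the same way for $H^\vee$.

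Put $b=f'_{n+1}$, written multiplicatively, and lift it to a unit $\tilde b$ of $\CD^{\otimes r}\otimes\CD'$. The pullback of $f'_n$ to level $n+1$ is $b^2=b/b^\theta$. The image of $\tau$ in $\CD^{\otimes r}\otimes\CD'$ is therefore $\log(w/w^\theta)$, with $w=\tilde b^{2^n}$. Now $w$ lifts the function $b^{2^n}$, which is invariant under $\theta$. An invariant tensor over a free module is a combination of tensors $v_i\otimes v_i$ and $v_i\otimes v_j+v_j\otimes v_i$. So this function also has a $\theta$-invariant lift $w'$. With $\xi=\log(w/w')$, the image of $\tau$ is $\xi-\xi^\theta$. Applying the retractions gives $\tau=\xi'-\xi'^\theta$ for some tensor $\xi'$, and the lemma follows.
\end{proof}

\chapter{Exterior Powers over Fields}

\begin{dfn}
Let $G$ be a $\pi$-divisible module over an algebraically closed field of characteristic $p$. The module $D(G)$ is free of rank $h$ over $\CO\otimes W$, and the isoclinic parts of $D(G)[1/p]$ are free over $K\otimes W$. Let $\nu_1,\dots,\nu_h$ be the slopes, each listed as often as the rank of its isoclinic part. In characteristic different from $p$, put $\nu_i=0$. For $J\subset\{1,\dots,h\}$ let $\nu_J=\sum_{i\in J}\nu_i$, and set
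\[h_r=\#\{J:\ |J|=r,\ \nu_J\le1\}.\]
In characteristic $p$ we put $N=\ep^r_\CO D(G)$, with the operator $V=\ep^rV$. Its slopes are the $\nu_J$ with $|J|=r$. Over a scheme, $h_r(s)$ is defined by the geometric fiber at $s$.
\end{dfn}

Over a Noetherian base the function $h_r$ is constructible, by Grothendieck's specialization theorem \cite[2.3.1]{Ka2}.

\begin{thm}\label{field}
Let $G$ be a $\pi$-divisible module over a field $k$. Then $\Lambda=\ep^rG$ exists universally and has height $h_r$. Moreover:
\begin{itemize}
\item[a)] The maps $\Lambda^\vee[p^n]\to A_n$ are closed immersions, and $p^cA_\infty\subset\Lambda^\vee$ for some $c$.
\item[b)] In characteristic $p$, the slopes of $\Lambda$ are the $\nu_J$ with $|J|=r$ and $\nu_J\le1$. If $k$ is algebraically closed and $pN\subset VN$, then $\BD(\lambda)$ induces an isomorphism $N\to D(\Lambda)$.
\item[c)] In characteristic $p$, the map $(\Fil G)^{\otimes r}\to\Fil\Lambda$ is surjective.
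\end{itemize}
\end{thm}

\begin{proof}
The images of $A_m\to A_n$ form a descending chain of closed subgroups. Let $X_n$ be its stable value, whose formation commutes with field extension. The maps $X_{n+1}\to X_n$ are faithfully flat and $A=\varprojlim X_n$. So $A\to X_n$ is faithfully flat with kernel $p^nA$, and it is surjective on points over an algebraic closure $\bar k$. The group $A(\bar k)$ is finitely generated over $\BZ_p$, by Proposition \ref{perfect} or Remark \ref{etale}. Hence $X_1(\bar k)=A(\bar k)/p$ is finite, and the algebraic group $X_1$ is finite. Since $A$ has no $p$-torsion, the $X_n=A/p^nA$ form a $p$-divisible group $X$ with $TX=A$. By Lemma \ref{dual}, $\Lambda=X^\vee$ is universally an exterior power.

a) Choose $c$ such that $p^c:A_{c+1}\to A_1$ has image $X_1$. Let $f$ be a point of $A_m$ with $m>c$. Then $p^{m-1}f\in X_1$, so locally $f$ is congruent modulo $X$ to a point of $A_{m-1}$. By descending induction $f$ lies locally in $X+A_c$, and $p^cf\in X$.

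b) We may assume $k=\bar k$. By Proposition \ref{perfect}, $\Alt(G^r,H)$ is the group of $\CO\otimes W$-linear maps $N\to D(H)$ commuting with $V$. Such a map kills the slopes greater than $1$. Let $\bar N$ be the image of $N$ in the quotient of $N[1/p]$ by these slopes. On this quotient $F=pV^{-1}$ has nonnegative slopes, so $\sum_{i\ge0}F^i\bar N$ is a lattice. It is stable under $F$ and $V$, and each of our maps extends uniquely to it. By Yoneda's lemma it is $D(\Lambda)$. This proves b) and the formula for the height. In other characteristics the height is given by Remark \ref{etale}.

c) By (D2) the transpose of this map is the map on Lie algebras induced by the closed immersion $\Lambda^\vee[p]\to P_1$.
\end{proof}

\chapter{Deformations}

In this chapter and the next, $R$ is a complete local Noetherian ring with maximal ideal $\Fm$ and algebraically closed residue field $k$ of characteristic $p$. We write $\Art_R$ for the category of local $R$-algebras of finite length. The local ring of a locally Noetherian scheme at a point of characteristic $p$ has a flat local homomorphism to such a ring $R$. In this chapter $G$ is defined over $R$, except in Definition \ref{defadm}.

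\section{Lifting an exterior power}

\begin{prop}\label{lift}
Let $C\in\Art_R$, let $I$ be a proper ideal killed by the maximal ideal, and put $C_0=C/I$. Suppose that $\lambda_0:G^r\to\Lambda_0$ is universally an exterior power over $C_0$. Let $\Phi\subset\BD(\Lambda_0)_C$ be the image of $(\Fil G_C)^{\otimes r}$ under $\BD(\lambda_0)_C$. The following are equivalent.
\begin{itemize}
\item[a)] $\ep^rG$ exists universally over $C$.
\item[b)] $A_C$ is flat over $C$.
\item[c)] Over $C$, the map $A\to A_1$ factors through a closed subscheme $B$ which is finite free of rank $p^{gh_r}$.
\item[d)] $\Phi$ is a direct summand.
\end{itemize}
\end{prop}

\begin{proof}
By Theorem \ref{field} c) and Nakayama's lemma, $\Phi$ maps onto $\Fil\Lambda_0$. For the same reason, a) gives $\Phi=\Fil\Lambda$. So a) implies d). It implies b) and c) by Lemma \ref{dual}, with $B=\Lambda^\vee[p]$.

d)$\Rightarrow$a). The submodule $\Phi$ is an $\CO$-stable lift of $\Fil\Lambda_0$. It defines a lift $\Lambda$ of the $\pi$-divisible module $\Lambda_0$, and $\lambda_0$ lifts by Proposition \ref{GM}. The map $T\Lambda^\vee\to A_C$ has flat source and is an isomorphism modulo $I$. So it is an isomorphism.

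b)$\Rightarrow$a). Choose a direct summand $\Phi'$ of $\BD(\Lambda_0)_C$ which lifts $\Fil\Lambda_0$ and lies in $\Phi$. Let $\Lambda'$ be the corresponding lift of the $p$-divisible group $\Lambda_0$. Put $U=A_C$, so that $U_0=U\otimes C_0=T\Lambda_0^\vee$ carries a tautological homomorphism $y:\Lambda_0\to\mu$. The morphism $y\circ\lambda_0$ lifts to the tautological pairing over $U$. As $\Fil\mu=0$, the map $\BD(y)_U$ kills $\Phi$, and hence $\Phi'$. So $y$ lifts to a homomorphism $\Lambda'_U\to\mu$. This is a morphism $A_C\to T\Lambda'^\vee$, additive by rigidity. It has flat source and is an isomorphism modulo $I$, so $A_C$ is a Tate module.

c)$\Rightarrow$b). The scheme $B_{C_0}$ contains $\Lambda_0^\vee[p]$ and has the same rank, so the two are equal. The maps $\Lambda_0^\vee[p^{n+1}]\to\Lambda_0^\vee[p^n]$ are finite flat complete intersection morphisms of Artin schemes. Such morphisms lift flatly along nilpotent thickenings, by lifting the equations. Lifting them one at a time, starting from $B$, gives an affine flat $C$-scheme $U\to B$ which lifts $U_0=T\Lambda_0^\vee\to B_{C_0}$. The tautological element of $A(U_0)$ then lifts to $A(U)$ by Lemma \ref{drinfeld} b). The resulting map $U\to A_C$ is an isomorphism modulo $I$, hence an isomorphism.
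\end{proof}

\section{Admissible modules}

\begin{dfn}\label{defadm}
Let $G$ be a $\pi$-divisible module over any scheme $S$. On $S_n=S\otimes\BZ/p^n$ the module $\BD(G)_{S_n}$ is locally free of rank $h$ over $\CO\otimes\CO_{S_n}$. Put
\[\CL_r(G)=\operatorname{Coker}\big(\ep^r_\CO\Fil G\to\ep^r_\CO\BD(G)_{S_n}\big).\]
We call $G$ \emph{$r$-admissible} if $\CL_r(G)$ is locally free of rank $d\binom{h-1}{r-1}$ over $\CO_{S_n}$ for every $n$.
\end{dfn}

Let $\psi$ run through the embeddings into $W$ of the maximal unramified subring of $\CO$. They decompose $\CO\otimes W$ into discrete valuation rings of ramification index $e$. Let $d_\psi$ be the dimension of the $\psi$-part of $\Lie G_k$. In a family, the multiset of the $d_\psi$ is locally constant on the locus $p=0$.

\begin{lem}\label{fiber}
We have $\dim_k\CL_r(G_k)=d\binom{h-1}{r-1}$ if and only if $pN\subset VN$. This holds if $r>h$, or if $d_\psi\le e$ for all $\psi$.
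\end{lem}

\begin{proof}
Since $\Fil G_k=VD(G_k)/pD(G_k)$, we have $\CL_r(G_k)=N/(VN+pN)$. In the $\psi$-part, $VD(G_k)$ is a sublattice of colength $d_\psi$. Its $r^{\rm th}$ exterior power has colength $d_\psi\binom{h-1}{r-1}$, and the quotient is killed by $\pi^{d_\psi}$. Both assertions follow.
\end{proof}

\begin{cor}\label{artin}
Suppose that $pN\subset VN$, and let $C\in\Art_R$. Then $\ep^rG$ exists universally over $C$ if and only if $\CL_r(G_C)$ is free. In that case $\BD(\lambda)$ induces isomorphisms $\ep^r_\CO\BD(G)_C\cong\BD(\Lambda)_C$ and $\CL_r(G_C)\cong\Lie\Lambda$.
\end{cor}

\begin{proof}
In the situation of Proposition \ref{lift}, Lemma \ref{alt} gives a map of free modules $\ep^r_\CO\BD(G)_C\to\BD(\Lambda_0)_C$. It is an isomorphism by Theorem \ref{field} b) and Nakayama's lemma. It identifies $\CL_r(G_C)$ with $\BD(\Lambda_0)_C/\Phi$. Sufficiency now follows by induction on the length of $C$. The other assertions are the case $I=0$.
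\end{proof}

\begin{lem}\label{HT}
Suppose that $r\le h$ and that $p$ is not nilpotent in $R$. Let $\lambda\in\Alt_R(G^r,\Lambda)$ be an exterior power on the fibers of characteristic zero. Then at each closed point of $\Spec R[1/p]$, every embedding $\tau$ of $K$ occurs in $\Lie G$ with multiplicity $d_\tau\le1$. Moreover $d_\psi\le e$ for all $\psi$.
\end{lem}

\begin{proof}
A closed point of $\Spec R[1/p]$ gives a local homomorphism from $R$ to a complete discrete valuation ring of mixed characteristic with residue field $k$. We may assume that its fraction field contains all conjugates of $K$. By Tate's theorem \cite[\S4]{Ta}, the $\tau$-part of $TG$ has Hodge--Tate weights $1$ and $0$, with multiplicities $d_\tau$ and $h-d_\tau$. So $T\Lambda=\ep^r_\CO TG$ has the weight $\min(r,d_\tau)$. The same theorem for $\Lambda$ forces $d_\tau\le1$. Finally, such a closed point exists, and $d_\psi$ is the sum of the $d_\tau$ for the $e$ embeddings $\tau$ above $\psi$.
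\end{proof}

\chapter{Comparison with the Fibers}

\section{The formal group of pairings}

\begin{lem}\label{smooth}
Let $G$ be a $p$-divisible group over $R$. The functor $\FP(C)=\operatorname{Ker}(P_\infty(C)\to P_\infty(k))$ on $\Art_R$ is a formal Lie group over $R$. Its Lie algebra is the dual of $(\Fil G)^{\otimes r}$.
\end{lem}

\begin{proof}
The functor commutes with fiber products. By (D2) its tangent space is finite-dimensional and its Lie algebra is as stated. By Schlessinger's criterion \cite{Sc}, it remains to show that $P_\infty(C)\to P_\infty(C_0)$ is surjective for every surjection $C\to C_0$ in $\Art_R$. We may assume that the kernel $I$ is killed by the maximal ideal.

We use induction on the number $r$ of variables. For one variable $P_\infty=G^\vee$, which is formally smooth \cite[II.3.3.13]{Me}. Let $P'_\infty$ be the functor for $r-1$ variables. An element of $P_n(C_0)$ is a homomorphism $G[p^n]\to P'_\infty$ over $C_0$. The ring of $G[p^n]_C$ is a finite product of objects of $\Art_R$, so by induction this homomorphism lifts to a morphism $f:G[p^n]_C\to P'_\infty$.

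For a flat $C$-algebra $C'$, the kernel of $P'_\infty(C')\to P'_\infty(C'/IC')$ is $\mathcal V\otimes_k(C'\otimes_Ck)$, where $\mathcal V=(\Lie G_k^\vee)^{\otimes(r-1)}\otimes_kI$. So $f(x+y)-f(x)-f(y)$ is a symmetric $2$-cocycle on $G_k[p^n]$ with values in the vector group $\mathcal V$.

For a finite $p$-group scheme $Y$ over $k$, the group $\Ext^1(Y,\BG_a)$ is the cokernel of $V$ on the contravariant Dieudonn\'e module. This is because $\BG_a$ is the kernel of $V$ on Witt covectors (see \cite{Fo}). The projection $G_k[p^{n+1}]\to G_k[p^n]$ induces multiplication by $p=VF$ on these modules, and hence zero on $\Ext^1$. So the cocycle becomes a coboundary on $G_k[p^{n+1}]$. Correcting the pullback of $f$ accordingly gives a homomorphism $G[p^{n+1}]_C\to P'_\infty$, which is the required lift.
\end{proof}

\section{The fiberwise criterion}

\begin{thm}\label{FC}
Let $S$ be locally Noetherian and let $\lambda\in\Alt_S(G^r,\Lambda)$ be an exterior power on every fiber. Then $\lambda$ is universally an exterior power.
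\end{thm}

\begin{proof}
Put $X=\Lambda^\vee$. By Theorem \ref{field}, the finite morphisms $X[p^n]\to A_n$ are closed immersions on the fibers, and hence closed immersions. So $TX$ is a closed subscheme of $A$, and we must show that its ideal vanishes at every point of $A$. Over $S[1/p]$ this is Remark \ref{etale}. By flat descent we may thus assume $S=\Spec R$ and consider only points over the closed point. It is enough to find $c$ such that
\begin{equation}\label{bound}
p^cA_\infty(C)\subset X(C)\qquad\text{for all }C\in\Art_R.
\end{equation}
Indeed, apply this to the Artin quotients of the local rings of $A_{n+c}$ at the closed points of its special fiber. By Krull's intersection theorem, the transition map $p^c:A_{n+c}\to A_n$ factors through $X[p^n]$ near that fiber, for every $n$.

\emph{Step 1. Reduction to formal groups.} The ring $\CO^{\otimes r}\rtimes\mathfrak S_r$, with tensor products over $\BZ_p$, acts on $P_\infty$. Let $\varepsilon_0\in K^{\otimes r}$ be the idempotent belonging to the multiplication map $K^{\otimes r}\to K$. Choose $a$ so large that
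\[\varepsilon=\frac{p^a}{r!}\,\varepsilon_0\sum_{\sigma\in\mathfrak S_r}\sgn(\sigma)\sigma\]
lies in that ring. Then $\varepsilon$ maps $P_\infty$ to $A_\infty$, and acts on $A_\infty$ as $p^a$. The formal group $\FX$ of $X$ is a closed formal Lie subgroup of $\FP$, so $\FP/\FX$ is a formal Lie group. Let $\varphi:\FP\to\FP/\FX$ be induced by $\varepsilon$. We will show that $p^b\varphi=0$ for some $b$.

This implies \eqref{bound}. Choose $c_0$ for the special fiber as in Theorem \ref{field} a), and let $f\in A_\infty(C)$. Since $X$ is formally smooth, there is $x\in X(C)$ such that $f'=p^{c_0}f-x$ lies in $\FP(C)$. Then $p^{a+b}f'=p^b\varepsilon f'\in X(C)$. So $c=a+b+c_0$ will do.

Let $J$ be the ideal of $p$-power torsion in $R$, and choose $m\ge1$ with $p^mJ=0$. Then $J\cap p^mR=0$. Since $\varphi$ is given by power series over $R$, it suffices to work modulo $J$ and modulo $p^m$.

\emph{Step 2. Modulo $J$.} We may assume that $p$ is not nilpotent. Lemmas \ref{HT} and \ref{fiber} give $pN\subset VN$. Over each $R/\Fm^j$ the map $TX\to A$ is an isomorphism, because it is one over $k$ and its source is flat. By Corollary \ref{artin} and passage to the limit, $\BD(\Lambda)_R=\ep^r_\CO\BD(G)_R$, and $\Fil\Lambda$ is the image of $\ep^r_\CO\Fil G$.

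The algebra $\CO\otimes R[1/p]$ is \'etale over $R[1/p]$, so over it $\Fil G$ is a direct summand of $\BD(G)$. Hence $\Fil\Lambda[1/p]=\ep^r_\CO\Fil G[1/p]$. Dually, $\Lie\FX[1/p]$ consists of all balanced antisymmetric elements of $\Lie\FP[1/p]$. So the differential of $\varphi$ vanishes over $R[1/p]$. Over a $\BQ$-algebra, a homomorphism of formal Lie groups with zero differential is zero. Thus $\varphi$ vanishes modulo $J$.

\emph{Step 3. Modulo $p^m$.} Let $\bar R=(R/p)_{\rm red}$ and write $\FP=\Spf R[[t]]$, with $t$ a set of coordinates vanishing at the origin. Choose $c_1$ as in Theorem \ref{field} a), valid at the finitely many generic points of $\Spec\bar R$. Put $\bar R_i=\bar R[t]/(t)^i$. The tautological point $\xi_i$ of $\FP$ over $\bar R_i$ is a compatible system of points over the Artin quotients. It vanishes modulo $(t)$, so it is killed by $p^i$, by Lemma \ref{drinfeld} a). Therefore it is a point of the affine scheme $P_i$ with values in $\bar R_i$.

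The point $p^{c_1}\varepsilon\xi_i$ of $A_i$ lies in the closed subscheme $X[p^i]$ over every generic point of $\Spec\bar R$. As $\bar R$ is reduced and $\bar R_i$ is free over it, the same holds over $\bar R_i$. Letting $i$ grow, we find that $p^{c_1}\varphi$ vanishes over $\bar R$. So over $R/p^m$ its coefficients lie in a nilpotent ideal. In a formal Lie group over $R/p^m$, multiplication by $p^m$ takes points with coordinates in an ideal $\mathfrak a$ to points with coordinates in $\mathfrak a^2$. Hence a power of $p$ kills $\varphi$ modulo $p^m$.
\end{proof}

\begin{cor}\label{complete}
Let $G$ be defined over $R$. If $h_r$ is constant on $\Spec R$ and $\ep^rG$ exists universally over every $R/\Fm^j$, then $\ep^rG$ exists universally over $R$.
\end{cor}

\begin{proof}
The exterior powers over the $R/\Fm^j$ are compatible. Their truncations are finite, so they algebraize to a morphism $\lambda\in\Alt_R(G^r,\Lambda)$ (see \cite[II.4.16]{Me}). By Nakayama's lemma $\Lambda^\vee[p]\to A_1$ is a closed immersion. On each fiber, the homomorphism $\Lambda_s^\vee\to(\ep^rG_s)^\vee$ is therefore injective on $p$-torsion. Both sides have height $h_r$, so it is an isomorphism. Now apply Theorem \ref{FC}.
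\end{proof}

\chapter{The Main Theorem}

\section{Reduction to complete local rings}

\begin{lem}\label{glue}
Let $S$ be any scheme. Suppose that $h_r$ is locally constant, and that each $\CO_{S,s}$ has a faithfully flat algebra over which $\ep^rG$ exists universally. Then $\ep^rG$ exists universally over $S$.
\end{lem}

\begin{proof}
Let $X_n$ be the scheme-theoretic image of $A\to A_n$. It is affine and of finite type over $S$, and it commutes with flat base change. Over the given algebras it is $\Lambda^\vee[p^n]$. By descent it is finite free of rank $p^{ngh_r(s)}$ over $\CO_{S,s}$. Its generators are then integral near $s$, so $X_n$ is finite. Being finite with free stalks of locally constant rank, it is finite locally free. That the $X_n$ form a $p$-divisible group with Tate module $A$ can be checked over the given algebras. We conclude by Lemma \ref{dual}.
\end{proof}

The following lemma and its proof are adapted from Lau's argument in \cite[\S8.3]{H1}.

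\begin{lem}\label{lau}
Assume that $\CO$ is unramified. Let $G$ be a $\pi$-divisible module over a local ring $C$ of residue characteristic $p$, and let $k$ be an algebraic closure of the residue field. Let $\CG$ over $R$ be the universal deformation of the $\pi$-divisible module $G_k$. Then there is a faithfully flat $C$-algebra $C'$ and a map $R\to C'$ with $G_{C'}\cong\CG_{C'}$.
\end{lem}

\begin{proof}
Let $\mathcal Y_n$ be the stack of truncated Barsotti-Tate groups of level $n$ and height $gh$ with $\CO$-action. It is algebraic and of finite type over $\BZ$, with affine diagonal. We claim that $\Spec R\to\mathcal Y_n\otimes W$ is formally versal at the closed point.

Let $C_1\to C_0$ be a surjection in $\Art_W$ whose kernel $I$ is killed by the maximal ideal. Let $H_0$ be a deformation of $G_k$ over $C_0$, and let $Y$ be a lift of $H_0[p^n]$ with its $\CO$-action. By \cite[4.4]{Il} there is a $p$-divisible group $H$ lifting $H_0$ with $H[p^n]=Y$. For $a\in\CO$, sending $x$ to $p$ times any lift of $a(x\bmod I)$ defines an endomorphism of $H$ \cite[1.1.3]{Ka}. It kills $H[p]$, because $a$ acts on $Y$. Dividing it by $p$, we find that the action of $\CO$ lifts to $H$.

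We now have two actions on $Y$. Their difference is a derivation of $\CO$ into the ideal of endomorphisms of $Y$ which vanish modulo $I$. This ideal has square zero and is killed by $p$. Since $\CO/p$ is separable over $\BF_p$, the derivation is inner. The two actions are thus conjugate by an automorphism which is trivial modulo $I$, and the claim is proved.

A versal ring is flat over the stack \cite[Tag 0DR2]{St}, so $\Spec R\to\mathcal Y_n$ is flat. The schemes $\Spec C\times_{\mathcal Y_n}\Spec R$ are therefore affine and flat over $C$, and so is their limit $\Spec C'$. It has a $k$-point above the closed point of $\Spec C$. So it is faithfully flat.
\end{proof}

\section{The general case}

\begin{thm}[The Main Theorem]\label{main}
Let $p$ be any prime, let $G$ be a $\pi$-divisible $\CO$-module of height $h$ over a scheme $S$, and let $r\ge2$. Assume that $S$ is locally Noetherian or that $\CO$ is unramified.
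\begin{itemize}
\item[1)] The exterior power $\ep^rG$ exists and commutes with arbitrary base change if and only if
\begin{itemize}
\item[(i)] $A\to A_1$ factors through a closed subscheme $B$ which is finite locally free over $S$, of rank $p^{gh_r(s)}$ at every $s\in S$.
\end{itemize}
If $S$ is locally Noetherian, each of the following is also equivalent to (i):
\begin{itemize}
\item[(ii)] $h_r$ is locally constant and $A$ is flat over $S$;
\item[(iii)] $h_r$ is locally constant and $\ep^rG$ exists universally over every $\CO_{S,s}/\Fm_s^j$.
\end{itemize}
\item[2)] If $G$ is $r$-admissible, then $\ep^rG$ exists and commutes with arbitrary base change. Its height is $\binom hr$, and its dimension at a point of characteristic $p$ is $\binom{h-1}{r-1}\dim G$.
\item[3)] Conversely, suppose that $S$ is connected and has a point of characteristic different from $p$. If $\ep^rG$ exists and commutes with arbitrary base change, then $G$ is $r$-admissible.
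\end{itemize}
\end{thm}

\begin{proof}
1) The three conditions are necessary by Lemma \ref{dual} and Theorem \ref{field}, with $B=\Lambda^\vee[p]$. Each of them makes $h_r$ locally constant. For sufficiency, by Lemma \ref{glue} and Remark \ref{etale}, we may work over a faithfully flat extension of the local ring at a point $s$ of characteristic $p$.

If $S$ is locally Noetherian, we take a ring $R$ as in Chapter 4. Each condition gives universal existence over all $R/\Fm^j$. For (i) and (ii) this follows from Theorem \ref{field} and Proposition \ref{lift}, by induction on the length. For (iii) it follows by base change. Corollary \ref{complete} finishes this case.

If $\CO$ is unramified, take $R\to C'$ as in Lemma \ref{lau}, and write $C'$ as a filtered colimit of $R$-algebras $C_i$ of finite type. Assume (i). The subscheme $B_{C'}$ is defined by finitely many equations, so some $A_m\to A_1$ factors through it. These data descend to $\CG$ over some $C_i$. The set where the rank of $B$ differs from $p^{gh_r}$ is constructible and has empty preimage in $\Spec C'$, so it is empty for large $i$. Then (i) holds over the Noetherian ring $C_i$. Hence $\ep^r\CG$ exists universally over $C_i$, and so over $C'$.

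2) By Lemma \ref{fiber}, we have $pN\subset VN$ at every geometric point of characteristic $p$. So all slopes of $N$ are at most $1$, and $h_r=\binom hr$ on $S$. The height and the dimension will follow from Theorem \ref{field}. If $S$ is locally Noetherian, existence follows from Corollaries \ref{artin} and \ref{complete} and Lemma \ref{glue}.

If $\CO$ is unramified, $\Fil G$ is locally a direct summand over the \'etale algebra $\CO\otimes\CO_{S_n}$. So $\CL_r(G)$ is always locally free, of rank $\sum_\psi\big(\binom hr-\binom{h-d_\psi}r\big)$, and admissibility depends only on the $d_\psi$. It therefore passes from $G_k$ to the universal deformation $\CG$. We conclude by the Noetherian case and Lemmas \ref{lau} and \ref{glue}.

3) If $r>h$, then $\CL_r(G)=0$ and there is nothing to prove. Let $r\le h$, and let $Z$ be the set of points of characteristic $p$ where some $d_\psi$ exceeds $e$. It is open and closed in the locus $p=0$.

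We claim that $p$ is nilpotent in $\CO_{S,s}$ for $s\in Z$. In the locally Noetherian case this is Lemma \ref{HT}. In the unramified case, the proof of 1) shows that $\ep^r\CG$ exists universally over some $C_i$. If $p$ were not nilpotent in $\CO_{S,s}$, it would not be nilpotent in the local ring of $C'$ at a point above $s$, nor in the local ring of $C_i$ below that point. This contradicts Lemma \ref{HT}.

So $Z$ is open and closed in $S$. It is not all of $S$, and hence it is empty. By Lemma \ref{fiber}, the fibers of $\CL_r(G)$ have the required dimension. Local freeness is automatic if $\CO$ is unramified. If $S$ is locally Noetherian, it can be tested on Artin rings, where it holds by Corollary \ref{artin}.
\end{proof}

Write $\CO=\BZ_p[z]/(E)$ with $E$ monic. On $S_n$, let $\chi\in\CO_{S_n}[z]$ be the characteristic polynomial of $z$ acting on $\Lie G$.

\begin{cor}\label{det}
Keep the assumptions of Theorem \ref{main}.
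\begin{itemize}
\item[a)] If $\chi$ divides $E$ on every $S_n$, then $G$ is $r$-admissible, and $\ep^rG$ exists universally for all $r$. This is the case if $\dim G\le1$.
\item[b)] If $S$ is locally Noetherian without $p$-torsion and $r\le h$, then $\ep^rG$ exists universally if and only if $\chi$ divides $E$ on every $S_n$.
\item[c)] If $\CO=\BZ_p$, $r\le h$, and $S$ is any connected scheme with a point of characteristic different from $p$, then $\ep^rG$ exists universally if and only if $\dim G\le1$.
\end{itemize}
\end{cor}

\begin{proof}
a) Work locally on $S_n=\Spec C$, and write $\BD(G)_C=L_0/EL_0$ with $L_0=C[z]^h$. Let $L$ be the kernel of $L_0\to\Lie G$. The module $\Lie G$ has a two-term projective resolution over $C[z]$ with determinant $\chi$. So $L$ is projective of rank $h$, and the determinant of $L\to L_0$ generates $(\chi)$. The determinant of $\ep^rL\to\ep^rL_0$ then generates the ideal of the monic polynomial $\chi^{\binom{h-1}{r-1}}$. This map is injective on all fibers over $C$. Its cokernel $Q$ is therefore locally free over $C$, of rank $d\binom{h-1}{r-1}$. By Laplace expansion $\chi$ kills $Q$. Since $L$ maps onto $\Fil G$, we have $\CL_r(G)=Q/EQ$, which equals $Q$ if $\chi$ divides $E$. In dimension one, $\chi=z-a$ with $E(a)=0$.

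b) Suppose that $\ep^rG$ exists universally, and pass to a ring $R$ as in Chapter 4, which has no $p$-torsion. \'Etale locally on $R[1/p]$ we have $\chi=\prod_\tau(z-\tau(z))^{d_\tau}$, and $d_\tau\le1$ by Lemma \ref{HT}. So the remainder of $E$ on division by $\chi$ vanishes in $R[1/p]$, and hence in $R$.

c) Here $\CL_r(G)$ has rank $\binom hr-\binom{h-d}r=\sum_{i=1}^d\binom{h-i}{r-1}$. For $2\le r\le h$ this equals $d\binom{h-1}{r-1}$ exactly when $d\le1$.
\end{proof}

\begin{cor}\label{strat}
Let $G$ be any $\pi$-divisible module over a Noetherian scheme $S$. Then $S$ is a finite disjoint union of reduced locally closed subschemes over each of which $\ep^rG$ exists universally.
\end{cor}

\begin{proof}
By Noetherian induction, it suffices to find a dense open stratum when $S$ is integral. The scheme-theoretic image $B$ of $A\to A_1$ is of finite type over $S$. By Theorem \ref{field} its generic fiber is finite of rank $p^{gh_r}$. Over a dense open subset $B$ is finite locally free and $h_r$ is constant, so (i) holds.
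\end{proof}

\chapter{Examples}

\begin{ex}
Let $G$ be a $p$-divisible group over a field of characteristic $p$, of height $5$ and isoclinic of slope $2/5$. Then $\ep^2G$ has height $10$ and dimension $8$, and $\ep^3G=0$. These exterior powers commute with every base change. By Corollary \ref{det} c), no lift of $G$ to a discrete valuation ring of mixed characteristic has a second exterior power that does so.
\end{ex}

\begin{ex}
Let $\Theta$ be any set of embeddings of $K$. Let $G$ be a $\pi$-divisible module over a locally Noetherian base which satisfies the determinant condition $\chi=\prod_{\tau\in\Theta}(z-\tau(z))$. Then $G$ has dimension $|\Theta|$. All $\ep^rG$ exist universally, with height $\binom hr$ and dimension $|\Theta|\binom{h-1}{r-1}$. This applies to the universal module on the corresponding Rapoport--Zink space of EL type, singular points included, whatever the ramification of $K$.
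\end{ex}

\begin{ex}
Let $\CO=\BZ_p$, and let $p$ be nilpotent on a Noetherian scheme $S$. Suppose that at every point
\[\sum_{|J|=r}\max(0,1-\nu_J)=\binom{h-d}r.\]
The left side is the rank of $\Fil\ep^rG_s$. By Lemma \ref{alt}, the module $\Phi$ of Proposition \ref{lift} is generated by that many elements. It maps onto $\Fil\Lambda_0$, so it is a direct summand. Thus $\ep^rG$ exists universally if and only if $h_r$ is locally constant.

The equality holds whenever $r>h-d$, by Theorem \ref{field} c). It also holds for ordinary groups. So an ordinary group of any dimension over such a base has universal exterior powers, of height $\binom{h-d}r+d\binom{h-d}{r-1}$.
\end{ex}

\begin{ex}\label{counter}
Let $H$ be the $p$-divisible group of a supersingular elliptic curve over an algebraically closed field $k$. Then $\ep^2(H\times H)$ is multiplicative of height $6$, and it exists universally for the constant deformation over $k[t]/(t^2)$.

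Let $H'$ be a nonconstant deformation of $H$ over $k[t]/(t^2)$. If $\ep^2(H'\times H')$ existed universally, its dual would be \'etale, and every alternating pairing on $H\times H$ with values in $\mu$ would lift. For $a\in\End H$, consider the pairing
\[\big((x,y),(x',y')\big)\mapsto\langle x,ay'\rangle-\langle x',ay\rangle,\]
where $\langle\,,\rangle$ is the Weil pairing. If it lifts, so does $a$. But a generator of $W(\BF_{p^2})\subset\End H$ acts on $\Fil H$ and $\Lie H$ by different scalars, so it lifts only to the constant deformation. The two deformations have the same fibers, and only one of them has a universal exterior square. Hence the flatness in condition (ii) cannot be omitted, or replaced by any condition on the fibers.
\end{ex}

\end{document}
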